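\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Par}{Par}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tX}{\tilde X}
\newcommand{\tI}{\tilde I}
\newcommand{\tJ}{\tilde J}
\newcommand{\tR}{\tilde R}
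\newcommand{\tV}{\tilde V}
\newcommand{\tc}{\tilde c}
\newcommand{\tg}{\tilde g}

\title[Isolated vacua]{Isolated vacua for the D2--D2--D2--D6 quiver\\ with two non-abelian stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chowdhury, Garavuso, Mondal and Sen describe the microstates of a supersymmetric black hole as critical points of a potential on a quiver with four vertices. They conjecture that these critical points are isolated for general parameters. Earlier results treat dimension vectors with only one entry greater than $1$. We prove the conjecture for the dimension vectors $(M,1,1,N)$ with $M$ and $N$ coprime, under an explicit condition on the parameters. The proof encodes a critical point in a pair of rational functions of one variable. We also show that a degeneration of the critical locus contains Hilbert schemes of points. It follows that for each fixed $M$ there are at least $\exp(2\pi\sqrt{MN}-O(\log N))$ critical points, in agreement with the entropy of the black hole.
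\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N_1,\dots,N_4$ be positive integers. Consider the quiver with four vertices, three loops at each vertex, and one arrow in each direction between any two vertices. Chowdhury, Garavuso, Mondal and Sen \cite{CGMS1,CGMS2} introduced a cubic potential $\mathcal W$ on its representations of dimension $(N_1,\dots,N_4)$. The potential depends on six complex parameters $c^{(kl)}=c^{(lk)}$, and we recall it in \S\ref{sec:equations}. Let $\cZ(N_1,\dots,N_4)$ be the critical locus of $\mathcal W$, taken modulo changes of basis and a six-dimensional group of translations. Its points are called \emph{vacua}.

The quiver describes three stacks of D2-branes and one stack of D6-branes on a six-torus, which together form a black hole with entropy about $2\pi\sqrt{N_1N_2N_3N_4}$. The microstates of such a black hole are expected to have zero angular momentum. In the quiver description the rotation group acts on the cohomology of $\cZ$ through the Lefschetz $\mathfrak{sl}_2$. The \emph{zero angular momentum conjecture} of \cite{CGMS1,CGMS2} therefore takes the form: for general parameters, $\cZ$ is a finite set.

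The known cases have dimension vector $(1,1,1,N)$, so that three of the four stacks are abelian. In this paper we allow two stacks of arbitrary rank. Given $M$ and $N$, call a list of complex numbers \emph{independent} if it satisfies no non-trivial linear relation with integer coefficients of absolute value at most $(M+N)^2$. We prove:

\begin{theorem}\label{main}
Let $M$ and $N$ be coprime positive integers. Suppose that each of the two lists
\begin{equation}\label{generic}
\big(c^{(14)},\,c^{(23)}\big),\qquad
\big(c^{(12)}c^{(13)},\ c^{(12)}c^{(24)},\ c^{(13)}c^{(34)},\ c^{(24)}c^{(34)}\big)
\end{equation}
is independent. Then $\cZ(M,1,1,N)$ is finite.
\end{theorem}

\noindent The hypothesis removes finitely many hyperplanes and quadrics from $\C^6$. The exchange symmetries of \cite[Appendix~A]{CGMS2} carry the theorem to the other orderings of $(M,1,1,N)$. Some condition on $M$ and $N$ is necessary: see Remark~\ref{twotwo}.

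Our second result shows that these finite sets are large. Let $\Par_k(n)$ be the number of $k$-tuples of partitions of total size $n$.

\begin{theorem}\label{main2}
For every $M\ge1$ there is an integer $N_0\geq 0$ with the following property. For all $N> N_0$ and general parameters, $\cZ(M,1,1,N)$ contains at least $\Par_{6M}(N-N_0)$ non-degenerate critical points.
\end{theorem}

\noindent We have $\log\Par_k(n)=\pi\sqrt{2kn/3}+O(\log n)$ by \cite[Theorem~6.2]{Andrews}. The two theorems thus show that there are enough isolated vacua to account for the entropy.

\begin{corollary}
Fix $M$, and let $N\to\infty$ through integers prime to $M$. For general parameters $\cZ(M,1,1,N)$ is finite, and
\[
\log\#\cZ(M,1,1,N)\ \ge\ 2\pi\sqrt{MN}-O(\log N).
\]
\end{corollary}

\noindent We do not determine the exact number of vacua when $M,N\ge2$, and we do not treat three or four non-abelian stacks.

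\subsection*{Outline of the proof}

We single out one loop at each non-abelian vertex, with characteristic polynomials $\tau$ and $\tilde\tau$. The two abelian vertices are joined by two scalars $p$ and $q$. Adding matrix elements of the resolvents of the chosen loops turns these scalars into rational functions $P(x)$ and $Q(x)$. The critical point equations express the product $PQ$, and the residues of $P\,dQ$, in terms of $\tau$ and $\tilde\tau$.

Theorem~\ref{main} then follows in three steps.
\begin{enumerate}
\item The resolvents satisfy a first order differential system with coefficients $P$ and $Q$. At a common root of $\tau$ and $\tilde\tau$, its indicial equation gives a relation in the second list of \eqref{generic}. So there is no common root.
\item If the roots separate into distant clusters, then the integral of $P\,dQ$ around one cluster tends to an integer multiple of $pq$. The residue formula gives another value for this integral, and comparing the two gives a relation in the first list. So the roots are bounded, and hence locally constant on $\cZ$.
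\item A vacuum is determined by $P$, $Q$, $\tau$ and $\tilde\tau$.
\end{enumerate}

For Theorem~\ref{main2} we let the three parameters $c^{(k4)}$ tend to zero. In the limit the critical locus has components of excess dimension. We identify an open part of one of them, as a scheme, with the Hilbert scheme of $N-N_0$ points on a smooth conic bundle $S$. The terms of $\mathcal W$ that were switched off restrict to the trace of a function on $S$ with $6M$ Morse points. Each $6M$-tuple of partitions then deforms to a vacuum.

\subsection*{Relation to other works}

The argument that black hole microstates have zero angular momentum is due to Sen \cite{Sen}. The number of states was computed in a dual description by Shih--Strominger--Yin \cite{SSY}; for $(1,1,1,N)$ it is $12,56,208,684,\dots$. Finiteness and the predicted number were checked by computer for $N\le3$ in \cite{CGMS1,CGMS2}, and for $N=4$ by Chowdhury--Maji \cite{CM1}; see also \cite{CM2}. Recently Shi--Turiaci \cite{ST} obtained the predicted number of vacua for $(1,1,1,N)$ and every $N$. We know of no earlier proof of finiteness with two non-abelian stacks.

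Shi--Turiaci also start from $c^{(k4)}=0$, and their vacua consist of a rigid core together with six partitions. Section~\ref{sec:hilb} extends this picture to all $M$, and for $M=1$ we claim nothing new there. The relation between partitions and critical points of a quadratic Hamiltonian is familiar from the Calogero--Moser system; see \cite{FV}. Our use of an indicial equation resembles the analysis of rational potentials by Duistermaat--Gr\"unbaum \cite{DG}. We also use the irreducibility of Calogero--Moser pairs \cite{Wilson} and a trace argument of Nakajima \cite[Proposition~2.8]{Nak}.

\section{Notation}

We work over $\C$. A prime denotes the derivative in $x$. The indices on $I$, $J$, $\psi$ and $g$ lie in $\{2,3\}$. Every symbol attached to $V$ has a counterpart attached to $\tV$, written with a tilde.

\begin{table}[h!]
\centering
\begin{tabular}{ll}
\toprule
$V$, $\tV$ & the spaces $\C^N$ and $\C^M$ at the vertices $4$ and $1$\\
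$X_1,X_2,X_3$ & the three endomorphisms of $V$\\
$I_a$, $J_a$ & the vector and covector joining $V$ to the vertex $a$\\
$A$, $B$ & the maps $\tV\to V$ and $V\to\tV$\\
$p$, $q$ & the scalars joining the vertices $2$ and $3$\\
$R$ & the resolvent $(x-X_1)^{-1}$\\
$\tau$, $r$ & $\det(x-X_1)$ and $\tr R=\tau'/\tau$\\
$\psi_a$, $g_{ab}$ & $RI_a$ and $J_aRI_b$\\
$P$ & $p+g_{23}+\tg_{23}$\\
$Q$ & $q-g_{32}-\tg_{32}$\\
$\kappa$ & $c_2\tc_2-c_3\tc_3$\\
\bottomrule\\
\end{tabular}
\caption{Symbols used throughout}
\end{table}

\section{The equations of a vacuum}\label{sec:equations}

In this section we recall the potential and rewrite it so that the two non-abelian stacks play the same role.

\subsection{The potential, after Chowdhury--Garavuso--Mondal--Sen}

A representation consists of $N_k\times N_k$ matrices $\Phi^{(k)}_1,\Phi^{(k)}_2,\Phi^{(k)}_3$ and $N_k\times N_l$ matrices $Z^{(kl)}$ for $k\ne l$. With the signs fixed in \cite[Appendix~A]{CGMS2} and listed in \cite[\S2.1]{CM1}, the potential is
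\begin{align*}
\frac{\mathcal W}{\sqrt2}={}&\sum_{k,l,m\le3}\varepsilon^{klm}\tr\Phi^{(k)}_m\big(Z^{(kl)}Z^{(lk)}+N_lc^{(kl)}\big)\\
&+\sum_{k\le3}\tr\Phi^{(k)}_k\big(Z^{(k4)}Z^{(4k)}+N_4c^{(k4)}\big)\\
&-\sum_{k\le3}\tr\Phi^{(4)}_k\big(Z^{(4k)}Z^{(k4)}+N_kc^{(k4)}\big)\\
&+\sum_{\substack{k<l,\ k<m\\ l\ne m}}(-1)^{\delta_{k1}\delta_{l3}\delta_{m4}}\tr Z^{(kl)}Z^{(lm)}Z^{(mk)}\\
&-\sum_k(-1)^{\delta_{k2}}\tr\Phi^{(k)}_1[\Phi^{(k)}_2,\Phi^{(k)}_3].
\end{align*}
For each $m$, it is unchanged if we add the same scalar to $\Phi^{(m)}_m$ and $\Phi^{(4)}_m$, or to the other two matrices $\Phi^{(k)}_m$. These are the six translations.

\subsection{A change of variables}

From now on the dimension vector is $(M,1,1,N)$. We use five translations to set all the scalars $\Phi^{(2)}_m$ and $\Phi^{(3)}_m$ to zero, except for $\lambda=\Phi^{(2)}_1$. Put
\begin{gather*}
X_m=\Phi^{(4)}_m,\qquad (\tX_1,\tX_2,\tX_3)=(\Phi^{(1)}_1,-\Phi^{(1)}_3,\Phi^{(1)}_2),\\
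I_a=Z^{(4a)},\quad J_a=Z^{(a4)},\quad \tI_a=Z^{(1a)},\quad \tJ_a=Z^{(a1)},\\
A=Z^{(41)},\quad B=Z^{(14)},\quad p=-Z^{(23)},\quad q=-Z^{(32)},
\end{gather*}
and rename the parameters:
\begin{gather*}
c_0=-c^{(23)},\qquad (c_1,c_2,c_3)=(-Mc^{(14)},-c^{(24)},-c^{(34)}),\\
(\tc_1,\tc_2,\tc_3)=(Nc^{(14)},-c^{(12)},-c^{(13)}).
\end{gather*}
Let
\[
W_V=\tr X_1[X_2,X_3]+J_2X_2I_2+J_3X_3I_3+pJ_3I_2+qJ_2I_3-\sum_{m=1}^3c_m\tr X_m,
\]
and define $W_{\tV}$ by the same formula with tildes on $X$, $I$, $J$ and $c$. Then $W=-\mathcal W/\sqrt2$ is
\begin{multline*}
W=W_V+W_{\tV}-\lambda(pq-c_0)+\tr B(X_1A-A\tX_1)\\
-J_2A\tI_2+J_3A\tI_3-\tJ_2BI_2-\tJ_3BI_3 .
\end{multline*}
The sixth translation adds a scalar to $X_1$ and $\tX_1$. We fix it by requiring $\tr\tX_1=0$ whenever we count vacua.

The form of $W$ is preserved by the following \emph{exchange}, which swaps $M$ and $N$. The new untilded fields and parameters are the old tilded ones. The new $A$ and $B$ are $B$ and $-A$. The new $(\tX_1,\tX_2,\tX_3;\tI_2,\tI_3;\tJ_2,\tJ_3;\tc_1,\tc_2,\tc_3)$ is
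\[
(X_1,-X_2,-X_3;\ I_2,-I_3;\ -J_2,J_3;\ c_1,-c_2,-c_3).
\]
The exchange fixes $p$, $q$, $P$ and $Q$, and it changes the sign of $\kappa$.

We call a critical point of $W$ a \emph{solution}. A solution satisfies $pq=c_0$, the equations
\begin{gather}
[X_2,X_3]=c_1-AB,\label{E1}\\
[X_3,X_1]=c_2-I_2J_2,\qquad [X_1,X_2]=c_3-I_3J_3,\label{E2}\\
X_2I_2=A\tI_2-qI_3,\qquad X_3I_3=-A\tI_3-pI_2,\label{E3}\\
J_2X_2=\tJ_2B-pJ_3,\qquad J_3X_3=\tJ_3B-qJ_2,\label{E4}\\
X_1A-A\tX_1=I_2\tJ_2+I_3\tJ_3,\qquad BX_1-\tX_1B=\tI_2J_2-\tI_3J_3,\label{E5}
\end{gather}
and the exchanged versions of \eqref{E1}--\eqref{E4}. We always assume $c_0\neq0$. The equation $\partial_pW=0$ then determines $\lambda$. The equation $\partial_qW=0$ follows from the others, since $W$ is invariant under rescaling at the vertex $3$. This rescaling also lets us take $q=1$, after which the remaining group is $GL(V)\times GL(\tV)$.

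\begin{lemma}[\cite{Wilson}]\label{irreducible}
If $c_3\neq0$, then for any solution $V$ is irreducible under $X_1$ and $X_2$.
\end{lemma}
\begin{proof}
Let $V_0$ be a proper non-zero invariant subspace. Then $I_3J_3=c_3-[X_1,X_2]$ preserves $V_0$ and has non-zero trace on both $V_0$ and $V/V_0$. This is impossible for a matrix of rank at most one.
\end{proof}

\begin{remark}
If all the parameters are non-zero, then $J_aI_a=Nc_a$ and $\tJ_a\tI_a=M\tc_a$ are non-zero, and so every solution is a simple representation of the quiver. It is therefore stable for every stability condition \cite{King}. This is why the D-term equations of \cite{CGMS1} do not enter the definition of $\cZ$.
\end{remark}

\section{A pair of rational functions}

We now derive two identities for $P$ and $Q$, and show that they can replace some of the matrix equations.

\subsection{Identities for the resolvents}

Equations \eqref{E2} give
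\begin{equation}\label{comm}
[R,X_2]=c_3R^2-RI_3J_3R,\qquad [R,X_3]=-c_2R^2+RI_2J_2R .
\end{equation}
Multiplying \eqref{E2} by $R$ and taking traces gives $g_{aa}=c_ar$. Equations \eqref{E5} give
\begin{equation}\label{inter}
RA-A\tR=R(I_2\tJ_2+I_3\tJ_3)\tR,\qquad BR-\tR B=\tR(\tI_2J_2-\tI_3J_3)R .
\end{equation}

\begin{lemma}\label{ode}
Equations \eqref{E2}, \eqref{E3}, \eqref{E5} and $\tg_{aa}=\tc_a\tilde r$ imply that
\begin{align}
c_3\psi_2'+\tc_2\tilde r\,\psi_2-Q\psi_3&=X_2\psi_2-A\tilde\psi_2,\label{D2}\\
c_2\psi_3'+\tc_3\tilde r\,\psi_3+P\psi_2&=-X_3\psi_3-A\tilde\psi_3.\label{D3}
\end{align}
\end{lemma}
\begin{proof}
We have $R'=-R^2$. Hence \eqref{comm} and \eqref{E3} give
\begin{align*}
X_2\psi_2&=RA\tI_2-q\psi_3+c_3\psi_2'+g_{32}\psi_3,\\
X_3\psi_3&=-RA\tI_3-p\psi_2-c_2\psi_3'-g_{23}\psi_2 .
\end{align*}
Now substitute $RA\tI_b=A\tilde\psi_b+\tg_{2b}\psi_2+\tg_{3b}\psi_3$, which follows from \eqref{inter}.
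\end{proof}

\begin{proposition}\label{identities}
(i) Every solution satisfies
\begin{equation}\label{PQ}
PQ=c_0+c_2c_3\,r'+\tc_2\tc_3\,\tilde r' .
\end{equation}

(ii) Suppose that $\tau$ and $\tilde\tau$ are coprime. Then, modulo functions which are regular at the roots of $\tau$,
\begin{equation}\label{polar}
PQ'\equiv c_1r+c_2\tc_2\,r\tilde r'+c_3\tc_3\,r'\tilde r+\big(c_3\tr RX_3+\tfrac12c_2c_3r'\big)' .
\end{equation}
In particular, at a root $x_0$ of $\tau$ of multiplicity $n$, and at a root $y_0$ of $\tilde\tau$ of multiplicity $m$,
\begin{align}
\Res_{x_0}P\,dQ&=n\big(c_1+\kappa\,\tilde r'(x_0)\big),\label{resx}\\
\Res_{y_0}P\,dQ&=m\big(\tc_1-\kappa\, r'(y_0)\big).\label{resy}
\end{align}
\end{proposition}
\begin{proof}
Apply $J_2$ to \eqref{D2} and use the first equation of \eqref{E4}. We get
\begin{equation}\label{half}
c_2c_3r'-Qg_{23}+pg_{32}=\tJ_2B\psi_2-J_2A\tilde\psi_2-c_2\tc_2\,r\tilde r .
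\end{equation}
The exchange changes the sign of the right-hand side. Adding \eqref{half} to its exchanged version gives
\[
c_2c_3r'+\tc_2\tc_3\tilde r'-Q(P-p)+p(q-Q)=0 .
\]
This proves (i).

For (ii), multiply \eqref{E1} by $R$ and take the trace. By \eqref{comm},
\[
c_1r=\tr[R,X_2]X_3+\tr BRA=-c_3(\tr RX_3)'-J_3RX_3\psi_3+\tr BRA .
\]
Applying $J_3R$ to \eqref{D3} gives
\[
-J_3RX_3\psi_3=-\tfrac12c_2c_3r''-c_3\tc_3\,r'\tilde r-Pg_{32}'+J_3RA\tilde\psi_3 .
\]
The matrix $\tR$ is regular at the roots of $\tau$. So \eqref{inter} gives
\begin{align*}
J_3RA\tilde\psi_3&\equiv-g_{32}\tg_{23}'-g_{33}\tg_{33}',\\
\tr BRA&\equiv\sum_a\tJ_a\tR\,BR\,I_a\equiv-g_{22}\tg_{22}'+g_{32}\tg_{23}'-g_{23}\tg_{32}'+g_{33}\tg_{33}' .
\end{align*}
The sum of these two expressions is congruent to $-c_2\tc_2\,r\tilde r'-P\tg_{32}'$. Since $Q'=-g_{32}'-\tg_{32}'$, we obtain \eqref{polar}. Taking residues gives \eqref{resx}, and the exchange gives \eqref{resy}.
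\end{proof}

\begin{remark}\label{artin}
The same proof gives \eqref{PQ}, \eqref{polar} and the exchanged version of \eqref{polar} for solutions with entries in a local Artin $\C$-algebra $\Lambda$. These are then identities in $\Lambda\otimes\C(x)$, and ``roots'' means roots of the reductions of $\tau$ and $\tilde\tau$.
\end{remark}

\begin{remark}\label{eliminate}
Suppose that $\tau$ and $\tilde\tau$ are coprime. Then \eqref{E5} determines $A$ and $B$: they are the sums of the residues of the right-hand sides of \eqref{inter} at the roots of $\tau$. In particular
\begin{equation}\label{elim}
A\tI_b=\tg_{2b}(X_1)I_2+\tg_{3b}(X_1)I_3,\qquad
\tJ_aB=J_2\,\tg_{a2}(X_1)-J_3\,\tg_{a3}(X_1).
\end{equation}
The function $\tJ_a\tR(x)\tR(y)\tI_b$ is, up to sign, the divided difference of $\tg_{ab}$. By the Cayley--Hamilton theorem, $R$ is a polynomial in $X_1$ whose coefficients depend only on $\tau$. Hence $AB$ is a linear combination of the matrices $X_1^iI_aJ_bX_1^j$, with coefficients which depend only on $\tau$ and the functions $\tg_{ab}$.
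\end{remark}

\subsection{A converse}

\begin{lemma}\label{complete}
Let $\tc_2\tc_3\ne0$, and suppose that all the fields except $\tX_2$, $\tX_3$ and $\lambda$ are given. Assume that $\tilde\tau$ is squarefree and prime to $\tau$, that $\tg_{aa}=\tc_a\tilde r$, and that \eqref{E1}--\eqref{E5}, \eqref{PQ} and \eqref{resy} hold. Then the given fields extend uniquely to a solution.

If in addition $c_2c_3\neq0$ and $\tau$ is squarefree, then we may also omit $X_2$ and $X_3$ from the data, and assume $g_{aa}=c_ar$ and \eqref{resx} in place of \eqref{E1}--\eqref{E4}.
\end{lemma}
\begin{proof}
Take $\tX_1$ diagonal. The diagonal entries of $\tI_a\tJ_a$ are then equal to $\tc_a$, so no entry of $\tI_a$ vanishes. The exchanged equations \eqref{E2} can be solved, and they determine the off-diagonal entries of $\tX_2$ and $\tX_3$. The exchanged equations \eqref{E3} then determine the diagonal entries. Evaluating \eqref{PQ} at infinity gives $pq=c_0$.

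It remains to show that the matrix $\tilde E_1=\partial W/\partial\tX_1$ and the covectors $\tilde E_a=\partial W/\partial\tI_a$ vanish. Invariance of $W$ under $GL(\tV)$ gives
\begin{equation}\label{ward}
[\tX_1,\tilde E_1]+\tI_2\tilde E_2+\tI_3\tilde E_3=0 .
\end{equation}
If we repeat the proof of \eqref{PQ} without assuming $\tilde E_2=0$, we find that its two sides differ by $\tilde E_2\tR\tI_2$. Hence $\tilde E_2=0$. The diagonal entries of \eqref{ward} now give $\tilde E_3=0$, and the other entries show that $\tilde E_1$ is diagonal. If we repeat the proof of \eqref{resy} without assuming $\tilde E_1=0$, we find that its two sides differ by $\Res_{y_0}\tr\tR\tilde E_1$. Hence $\tilde E_1=0$.

For the second statement, apply this argument to $V$ and $\tV$ together. The two sides of \eqref{PQ} now differ by $E_2RI_2+\tilde E_2\tR\tI_2$. The summands have no common pole and vanish at infinity, so both are zero. The rest is unchanged.
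\end{proof}

\begin{construction}\label{framing}
Suppose that $P$ and $Q$ are rational functions with simple poles at distinct points $y_1,\dots,y_M$, and that $\Res_{y_\alpha}P\cdot\Res_{y_\alpha}Q=-\tc_2\tc_3\neq0$, as \eqref{PQ} requires. Let $\tX_1$ be diagonal with entries $y_\alpha$. Let the $\alpha$th entries of $\tI_2$, $\tJ_2$, $\tI_3$, $\tJ_3$ be
\[
1,\qquad \tc_2,\qquad \tc_2^{\,-1}\Res_{y_\alpha}P,\qquad -\Res_{y_\alpha}Q .
\]
Then $\tg_{aa}=\tc_a\tilde r$, and $\tg_{23}$ and $-\tg_{32}$ are the sums of the principal parts of $P$ and $Q$ at the $y_\alpha$. These properties determine the data up to the action of $GL(\tV)$.
\end{construction}

\section{The main theorem}

Throughout this section, except in Remark~\ref{twotwo}, the lists \eqref{generic} are independent. In particular all the parameters are non-zero. Up to signs, the second list is $(\tc_2\tc_3,\,c_2\tc_2,\,c_3\tc_3,\,c_2c_3)$.

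\subsection{Proof of Theorem~\ref{main}}

Consider the algebraic set of solutions with $q=1$ and $\tr\tX_1=0$. By Lemma~\ref{bounded} below, the coefficients of $\tau$ and $\tilde\tau$ are bounded on this set. A bounded regular function on a complex algebraic set takes finitely many values. So there are finitely many possibilities for $(\tau,\tilde\tau)$.

Each of them determines $PQ$, by \eqref{PQ}. The function $\tau\tilde\tau Q$ is a monic polynomial which divides the non-zero polynomial $\tau^2\tilde\tau^2PQ$. So there are finitely many possibilities for $(P,Q,\tau,\tilde\tau)$. By Lemma~\ref{reconstruct}, each of them comes from at most one vacuum. This proves Theorem~\ref{main}. \qed

\medskip

Both of the lemmas just used depend on the following one.

\begin{lemma}\label{disjoint}
For every solution, $\tau$ and $\tilde\tau$ are coprime.
\end{lemma}
\begin{proof}
Let $x_0$ be a root of $\tau$ and of $\tilde\tau$, with multiplicities $n\geq1$ and $m\ge1$, and put $t=x-x_0$. By \eqref{PQ}, the function $PQ$ has leading term $-(nc_2c_3+m\tc_2\tc_3)t^{-2}$, and this coefficient is non-zero by independence. So for some integer $k$ the leading terms of $P$ and $Q$ are $P_0t^{-k-1}$ and $Q_0t^{k-1}$, where
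\[
-P_0Q_0=nc_2c_3+m\tc_2\tc_3 .
\]
Let $i$ be the least integer such that, with $j=i+k$, the four functions
\[
t^i\psi_2,\qquad t^j\psi_3,\qquad t^i\tilde\psi_2,\qquad t^j\tilde\psi_3
\]
are regular at $t=0$. Their values $v_2,v_3,\tilde v_2,\tilde v_3$ at $t=0$ are not all zero. After applying the exchange if necessary, we may assume that $(v_2,v_3)\neq0$.

Multiply \eqref{D2} by $t^{i+1}$ and \eqref{D3} by $t^{j+1}$, and set $t=0$. The right-hand sides vanish, and we get
\[
(m\tc_2-ic_3)v_2=Q_0v_3,\qquad (m\tc_3-jc_2)v_3=-P_0v_2 .
\]
Thus both $v_2$ and $v_3$ are non-zero, so $i$ and $j$ are the orders of the poles of $\psi_2$ and $\psi_3$. They are at most $N$. They are at least $1$, because $J_a\psi_a=c_ar$ has a pole. Eliminating $v_2$ and $v_3$ gives $(m\tc_2-ic_3)(m\tc_3-jc_2)=-P_0Q_0$, that is,
\[
(m^2-m)\,\tc_2\tc_3-mj\,c_2\tc_2-mi\,c_3\tc_3+(ij-n)\,c_2c_3=0 .
\]
Since $mj\neq0$, this contradicts independence.
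\end{proof}

\begin{lemma}\label{bounded}
Suppose that $\gcd(M,N)=1$. Then the roots of $\tau\tilde\tau$ are uniformly bounded on the set of solutions with $\tr\tX_1=0$.
\end{lemma}
\begin{proof}
Suppose not. Take a sequence of solutions for which the largest modulus $T$ of a root tends to infinity. After passing to a subsequence, the roots divided by $T$ converge. Let $\Sigma$ be the set of their limits. It contains a point of modulus $1$. The roots of $\tilde\tau$ have sum zero, so $\Sigma$ has at least two points.

Let $C$ be a small circle around one point of $\Sigma$. Far along the sequence, the circle $TC$ encloses $n$ roots of $\tau$ and $m$ roots of $\tilde\tau$, counted with multiplicity, where
\begin{equation}\label{proper}
0<n+m<N+M .
\end{equation}
We compute $\mathcal J=\frac1{2\pi i}\oint_{TC}P\,dQ$ in two ways.

By Lemma~\ref{disjoint} we may sum \eqref{resx} and \eqref{resy}. An enclosed root $x_0$ of $\tau$ and an enclosed root $y_0$ of $\tilde\tau$ contribute opposite multiples of $\kappa(x_0-y_0)^{-2}$. Every other term containing $\kappa$ involves one root inside $TC$ and one outside, and is $O(T^{-2})$. Therefore
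\[
\mathcal J=nc_1+m\tc_1+O(T^{-2})=(mN-nM)\,c^{(14)}+O(T^{-2}).
\]

On the other hand, \eqref{PQ} shows that $PQ=c_0+O(T^{-2})$, uniformly for $x/T$ outside any neighbourhood of $\Sigma$. Both $P$ and $Q$ are regular there. So the zeros and poles of $Q$, divided by $T$, approach $\Sigma$. There are at most $M+N$ of each, and hence $\oint_{TC}|dQ/Q|$ is bounded. Writing $P\,dQ=PQ\cdot dQ/Q$, we get
\[
\mathcal J=c_0w+O(T^{-2}),
\]
where $w$ is the winding number of $Q$ along $TC$. It is an integer with $|w|\le M+N$, and we may assume that it is constant along the sequence.

In the limit, $(mN-nM)c^{(14)}+wc^{(23)}=0$. Independence gives $mN=nM$. As $M$ and $N$ are coprime, this contradicts \eqref{proper}.
\end{proof}

\begin{lemma}\label{reconstruct}
Two solutions with the same $P$, $Q$, $\tau$ and $\tilde\tau$ are conjugate under $GL(V)\times GL(\tV)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{disjoint}, the partial fraction expansions of $P$ and $Q$ determine $p$, $q$, $g_{23}$, $g_{32}$, $\tg_{23}$ and $\tg_{32}$. Also $g_{aa}=c_ar$ and $\tg_{aa}=\tc_a\tilde r$. By Remark~\ref{eliminate} we can eliminate $A$ and $B$ from \eqref{E1}--\eqref{E4}. This gives relations among $X_1,X_2,X_3$, the $I_a$ and the $J_a$, with the same coefficients for both solutions.

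Define the \emph{degree} of a word $w$ in $X_1,X_2,X_3$ to be its number of letters $X_2$ and $X_3$. Write $\delta$ for the difference between the values of a quantity at the two solutions. We claim that
\[
\delta\tr w=0\qquad\text{and}\qquad\delta(J_awI_b)=0
\]
for all $w$. This holds in degree zero. Let $d\ge1$, and suppose that it holds in degrees less than $d$.

Let $w$ have degree $d$. By \eqref{E1} and \eqref{E2}, interchanging two adjacent letters of $w$ changes $\tr w$ and $J_awI_b$ by polynomials in quantities of lower degree. So $\delta\tr w$ and $\delta(J_awI_b)$ do not depend on the order of the letters. By \eqref{E3} and \eqref{E4}, a letter $X_b$ next to $I_b$, or a letter $X_a$ next to $J_a$, can be removed. Hence
\begin{equation}\label{contains}
\delta(J_awI_b)=0\quad\text{if $w$ contains $X_a$ or $X_b$.}
\end{equation}

Now let $w=X_1^iX_2^jX_3^k$ with $j+k=d$. Expand the identities $\tr[X_3,X_1w]=0$ and $\tr[X_2,X_1w]=0$ by the Leibniz rule. The terms containing $[X_2,X_3]$ have degree $d-1$. The other terms give
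\[
c_2\,\delta\tr w=\delta(J_2wI_2),\qquad c_3\,\delta\tr w=\delta(J_3wI_3),
\]
after division by $i+1$. Since $d\ge1$, one of the two right-hand sides vanishes by \eqref{contains}. Since $c_2c_3\neq0$, it follows that $\delta\tr w=0$, and then that both right-hand sides vanish. The case $a\ne b$ is covered by \eqref{contains}. This proves the claim.

By Lemma~\ref{irreducible}, the vectors $wI_b$ span $V$ and the covectors $J_aw$ span $V^*$. So the claim shows that sending each $wI_b$ to the corresponding vector of the second solution defines an element of $GL(V)$. It intertwines the $X_m$, $I_a$ and $J_a$. The exchange gives the same conclusion for $\tV$. Finally, $A$, $B$ and $\lambda$ are determined by the other fields.
\end{proof}

\begin{remark}\label{twotwo}
Coprimality cannot simply be dropped. Let $M=N=2$, $\tau=x^2-\xi^2$ and $\tilde\tau=x^2-\eta^2$, with $\tau\tilde\tau$ squarefree. The right-hand side of \eqref{PQ} is a quartic in $x^2$ divided by $\tau^2\tilde\tau^2$. Factoring the quartic into two quadratics gives a two-dimensional family of even functions $P$, $Q$ with $q=1$ which satisfy \eqref{PQ}. By symmetry and the residue theorem, the four conditions \eqref{resx} and \eqref{resy} reduce to the single condition
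\[
\Res_\xi P\,dQ-\kappa\,\tilde r'(\xi)=c_1 .
\]
The family depends only on $c_0$, $c_2c_3$ and $\tc_2\tc_3$. So for general $\kappa$ the left-hand side is non-constant on each component, and for general $c_1$ the condition defines a curve. Apply Construction~\ref{framing} to both $V$ and $\tV$, solve \eqref{E5}, and use Lemma~\ref{complete}. This shows that $\cZ(2,1,1,2)$ is infinite for general parameters.
\end{remark}

\section{Contributions from Hilbert schemes}\label{sec:hilb}

In this section we prove Theorem~\ref{main2}. We no longer assume \eqref{generic} or coprimality. We take
\[
c_0=\tc_2=\tc_3=1,\qquad (c_1,c_2,c_3)=\epsilon\,(\gamma,1,1),\qquad \tc_1=-Nc_1/M .
\]

Consider the fields with $q=1$ and $\tr\tX_1=0$ for which $I_2,I_3$ generate $V$ under the $X_m$, and $\tI_2,\tI_3$ generate $\tV$ under the $\tX_m$. The group $GL(V)\times GL(\tV)$ acts freely on them, and the quotient $\cM$ is a smooth variety \cite{King}. On $\cM$ we have
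\[
W=W_0-\epsilon\tr(\gamma X_1+X_2+X_3),
\]
where $W_0$ is independent of $\epsilon$. We will describe an open subscheme of $\Crit W_0$.

\subsection{The functions $P$ and $Q$ at $\epsilon=0$}

For distinct points $y_1,\dots,y_M$ put $\tilde\tau=\prod_\alpha(x-y_\alpha)$ and
\[
F=x+\sum_\alpha\frac1{x-y_\alpha},\qquad \Delta=F'=1+\tilde r' .
\]
Suppose that $\Delta$ has distinct zeros $\xi_1,\dots,\xi_{2M}$. For $e\in\Z^{2M}$ with $\sum e_j=M$ let
\begin{equation}\label{flux}
Q=\tilde\tau^{-1}\prod_j(x-\xi_j)^{e_j},\qquad P=\Delta/Q .
\end{equation}
Set $f_j=e_j-\frac12$. Then $dQ/Q=\frac12\,d\Delta/\Delta+\sum_jf_j\,dx/(x-\xi_j)$, and so
\begin{equation}\label{grad}
\Res_{y_\alpha}P\,dQ=\sum_j\frac{f_j}{(\xi_j-y_\alpha)^2}=\frac{\partial G_f}{\partial y_\alpha},
\qquad\text{where } G_f=\sum_jf_jF(\xi_j).
\end{equation}
The function $G_f$ makes sense for every $f$ in the hyperplane $H=\{\sum f_j=0\}$ of $\C^{2M}$, and it is invariant under translation of $y$. We regard it as a function on the variety $\mathcal Y$ of all $(y,\xi)$ as above with $\sum y_\alpha=0$. This variety is \'etale over the space of such $y$.

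\begin{lemma}\label{goodflux}
There is a vector $e\in\Z^{2M}$ with $\sum e_j=M$ such that $G_f$ has a non-degenerate critical point on $\mathcal Y$.
\end{lemma}
\begin{proof}
The variety of pairs consisting of $f\in H$ and a non-degenerate critical point of $G_f$ is \'etale over $H$, so its image is Zariski open. The set $H\cap(\frac12+\Z)^{2M}$ is Zariski dense in $H$. It therefore suffices to find one such pair with $f$ arbitrary.

Let $y=Tz$, where $T$ is large and $z$ is near a real point $z^0$ with distinct coordinates and sum zero. Write $z_{\alpha\beta}=z_\alpha-z_\beta$. The zeros of $\Delta$ are $y_\alpha\pm1+O(T^{-2})$, and the values of $F$ at these zeros are
\[
F^\pm_\alpha=Tz_\alpha\pm2+T^{-1}\sum_{\beta\ne\alpha}z_{\alpha\beta}^{-1}\mp T^{-2}\sum_{\beta\neq\alpha}z_{\alpha\beta}^{-2}+O(T^{-3}).
\]
If $\sum w_\alpha=0$, then
\[
G=T^2\sum_\alpha(F_\alpha^+-F_\alpha^-)+T^{-1}\sum_\alpha w_\alpha(F_\alpha^++F_\alpha^-)
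\]
is of the form $G_f$ with $f\in H$. As $T\to\infty$, we have
\[
G-4MT^2\ \longrightarrow\ -2\sum_{\alpha\neq\beta}z_{\alpha\beta}^{-2}+2\sum_\alpha w_\alpha z_\alpha
\]
uniformly on a complex neighbourhood of $z^0$. Choose $w$ so that $z^0$ is a critical point of the limit. The Hessian of the limit at $z^0$ is negative definite on the real hyperplane $\sum z_\alpha=0$. So $G$ has a non-degenerate critical point for large $T$.
\end{proof}

Fix $e$ and a critical point $(y,\xi)$ as in Lemma~\ref{goodflux}, and put
\[
N_0=\sum_j\tfrac12e_j(e_j-1).
\]
This number does not depend on $N$. Define $P$ and $Q$ by \eqref{flux}, and define $\tX_1$, $\tI_a$ and $\tJ_a$ by Construction~\ref{framing}. By \eqref{grad}, the identities \eqref{PQ} and \eqref{resy} hold at $\epsilon=0$.

\subsection{A component of the critical locus}

Let $O=\C[x,1/\tilde\tau]$. Write each $h\in\C(x)$ as $h_++h_-$, where $h_+\in O$ and $h_-$ is the sum of the principal parts of $h$ at the finite points other than the $y_\alpha$. Let $\res h$ be the sum of the residues of $h$ at these points. Thus $P_+=p+\tg_{23}$ and $Q_+=q-\tg_{32}$.

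Put $Y_2=X_2-\tilde r(X_1)$ and $Y_3=X_3+\tilde r(X_1)$. By \eqref{elim}, at $\epsilon=0$ the equations \eqref{E2}--\eqref{E4} become
\begin{equation}\label{reduced}
\begin{aligned}
[X_1,Y_2]&=-I_3J_3,&\quad Y_2I_2&=-Q_+(X_1)I_3,&\quad J_2Y_2&=-J_3P_+(X_1),\\
[X_1,Y_3]&=I_2J_2,& Y_3I_3&=-P_+(X_1)I_2,& J_3Y_3&=-J_2Q_+(X_1).
\end{aligned}
\end{equation}
We first solve these equations on a space of infinite dimension.

\begin{construction}\label{universal}
Let $S$ be the affine surface with coordinate ring
\[
O_S=O[s_2,s_3]/(s_2s_3-\Delta).
\]
It is smooth, because the zeros of $\Delta$ are simple. In its function field set $I_3=1$ and $I_2=-Q/s_2$, so that $s_2I_2=-QI_3$ and $s_3I_3=-PI_2$. Let
\[
\cU=\bigoplus_{k\ge0}O\,s_2^kI_3\ \oplus\ \bigoplus_{k\ge0}O\,s_3^kI_2 .
\]
Let $X_1$ act on $\cU$ as multiplication by $x$. Let $Y_2$ and $Y_3$ act as multiplication by $s_2$ and $s_3$, with the two exceptions
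\[
Y_2(hI_2)=-(hQ)_+I_3,\qquad Y_3(hI_3)=-(hP)_+I_2\qquad (h\in O).
\]
Finally put $J_2(hI_3)=\res(hP)$ and $J_3(hI_2)=-\res(hQ)$, and let $J_2$ and $J_3$ vanish on the other summands. Since each $X_1-y_\alpha$ is invertible on $\cU$, equations \eqref{E5} determine maps $A$ and $B$, and these satisfy \eqref{elim}.
\end{construction}

\begin{lemma}\label{module}
Let $L$ be the largest $O_S$-submodule of the function field which is contained in $\cU$.

(i) $L$ is an invertible $O_S$-module, and $\dim\cU/L=N_0$.

(ii) An $O$-submodule $K\subset\cU$ is preserved by $Y_2,Y_3$ and killed by $J_2,J_3$ if and only if it is an $O_S$-submodule of $L$. On $L$ we have $Y_a=s_a$.

(iii) Equations \eqref{E1}--\eqref{E5} hold on $\cU$, with $\epsilon=0$.
\end{lemma}
\begin{proof}
Both $\cU$ and $L$ are graded by the power of $s_2$. They both agree with $O_S$ away from the zeros of $\Delta$. Consider an element $hs_2^k$ near $\xi_j$, with $h\in\C(x)$. It lies in $\cU$ if and only if
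\[
\ord h\ge0\ \text{ when } k\ge0,\qquad \ord h\ge e_j-1-k\ \text{ when } k<0 .
\]
Imposing this on all its multiples by powers of $s_2$ and $s_3$, we see that it lies in $L$ if and only if $\ord h\ge\max(0,e_j-1-k)$. So $L$ is generated by $s_2^{e_j-1}$ near $\xi_j$. Summing over $k$ shows that $\cU/L$ has length $e_j(e_j-1)/2$ there. This proves (i).

Let $v\in\cU$ have component $hI_2$ in $OI_2$. Then $J_3$ kills $Ov$ if and only if $hQ\in O$. This holds if and only if $s_2v\in\cU$, and in that case $Y_2v=s_2v$. The same is true with the indices $2$ and $3$ interchanged and $P$ in place of $Q$. This proves (ii).

For (iii) we first check \eqref{reduced}. The first column follows from $(xh)_+=xh_++\res h$. The second column holds by definition. Both sides of the equation $J_2Y_2=-J_3P_+(X_1)$ vanish on all summands except $OI_2$. On $hI_2$ the equation says that
\[
\res\big((hQ)_+P\big)+\res\big(hQP_+\big)=0 .
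\]
The left-hand side equals $\res(hQP)-\res((hQ)_-P_-)$. The first term vanishes because $hQP\in O$, and the second vanishes by the residue theorem. The last equation of \eqref{reduced} is checked in the same way.

It remains to show that $D=[X_2,X_3]+AB$ is zero. The Jacobi identity and \eqref{E2}--\eqref{E5} give
\[
[X_1,D]=qI_3J_2-pI_2J_3-qI_3J_2+pI_2J_3=0 .
\]
By (ii), $D$ vanishes on $L$. As $\cU/L$ is a torsion $\C[x]$-module and $\cU$ is torsion-free, $D=0$.
\end{proof}

Let $N>N_0$, and let $\mathcal I\subset O_S$ be an ideal of colength $N-N_0$. By Lemma~\ref{module}, the data of Construction~\ref{universal} descend to the $N$-dimensional space $V=\cU/\mathcal IL$. We have $g_{23}=P_-$ and $g_{32}=-Q_-$, so the associated rational functions are our $P$ and $Q$. Lemma~\ref{complete} extends these data to a solution. The formulas in its proof are algebraic, and the Hilbert scheme of a smooth surface is smooth \cite[Chapter~1]{Nak}. We thus get a morphism
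\[
\iota\colon\Hilb^{N-N_0}(S)\to\Crit W_0\subset\cM .
\]

\begin{proposition}\label{open}
The morphism $\iota$ is an open immersion into the critical scheme of $W_0$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be a local Artin $\C$-algebra. Consider a $\Lambda$-point of $\Crit W_0$ whose reduction lies in the image of $\iota$. It suffices to show that it comes from a unique $\Lambda$-point of the Hilbert scheme, since $\iota$ is then \'etale and injective. We use Remark~\ref{artin} throughout.

We first show that the rational functions $\hat P,\hat Q$ of the $\Lambda$-point are $P$ and $Q$. Diagonalise $\tX_1$, with eigenvalues $\hat y_\alpha\in\Lambda$. Let $\hat\Delta$ be the corresponding deformation of $\Delta$, and let $\hat\xi_j\in\Lambda$ be its zeros. By \eqref{PQ} we have $\hat P\hat Q=\hat\Delta$. Write
\[
\hat Q=\exp(h)\prod_j(x-\hat\xi_j)^{e_j}\prod_\alpha(x-\hat y_\alpha)^{-1},
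\]
where $h\in\Lambda\otimes\C(x)$ is nilpotent and vanishes at infinity. The function $(x-\hat y_\alpha)\hat Q$ is regular and invertible at $y_\alpha$, so $h$ is regular there. By \eqref{polar}, the function $\hat P\hat Q'$ is regular at every other finite point, and hence so is $\hat\Delta h'$. So $h'$ is regular away from the $\xi_j$, and its principal part at $\xi_j$ is a multiple of $(x-\hat\xi_j)^{-1}$. A derivative has no residues, so this multiple is zero. Therefore $h=0$.

The exchanged version of \eqref{polar} shows that $\hat P\,d\hat Q$ has no residue at $y_\alpha$. By \eqref{grad}, $(\hat y,\hat\xi)$ is a $\Lambda$-point of the critical scheme of $G_f$. Our critical point is non-degenerate, so $\hat y=y$. Thus $\hat P=P$ and $\hat Q=Q$. We may therefore assume that $\tX_1$, $\tI_a$ and $\tJ_a$ are the constants chosen above. The free $\Lambda$-module $V$ then satisfies \eqref{reduced}, with $g_{23}=P_-$, $g_{32}=-Q_-$ and $g_{22}=g_{33}=0$.

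Define a $\Lambda$-linear map $\pi\colon\cU\otimes\Lambda\to V$ by
\[
\pi(hs_2^kI_3)=h(X_1)Y_2^kI_3,\qquad \pi(hs_3^kI_2)=h(X_1)Y_3^kI_2\qquad(h\in O).
\]
Let $w$ be a word in $Y_2$, $Y_3$ and elements of $O$, and let its degree $d$ be the number of letters $Y_a$. We claim that $\pi(wI_b)=wI_b$, and that $J_awI_b$ takes the same value on $\cU$ and on $V$. This holds for $d=0$, and we argue by induction.

On both spaces, the commutator of two letters is given by the same finite sum of operators $h_1I_aJ_bh_2$ with $h_1,h_2\in O$. By induction we may therefore reorder the letters of $w$. By \eqref{reduced}, the degree of $wI_b$ can be lowered if $w$ contains $Y_b$. If it does not, then $\pi(wI_b)=wI_b$ by the definition of $\pi$.

In the same way, the only matrix elements whose degree cannot be lowered are $J_3hY_2^dI_3$ and $J_2hY_3^dI_2$. These vanish on $\cU$, for any order of the letters. On $V$ they are therefore independent of the order, and we follow \cite[Proposition~2.8]{Nak}:
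\[
0=\tr\,[X_1,h(X_1)Y_2^{d+1}]=-(d+1)\,J_3h(X_1)Y_2^dI_3 .
\]
The other case is the same. This proves the claim.

It follows that $\pi$ intertwines $X_1$, the $Y_a$ and the $J_a$. It is surjective, because $I_2$ and $I_3$ generate $V$. The proof of Lemma~\ref{module}(ii) applies over $\Lambda$, and shows that $K=\ker\pi$ is an $O_S\otimes\Lambda$-submodule of $L\otimes\Lambda$. The quotient $(L\otimes\Lambda)/K$ is the kernel of the surjection $V\to(\cU/L)\otimes\Lambda$, so it is free of rank $N-N_0$. As $L$ is invertible, $K$ defines a $\Lambda$-point of the Hilbert scheme.

The remaining fields are determined by the others, as in Lemma~\ref{complete}. So $\iota$ maps this $\Lambda$-point to the given one. It is the only $\Lambda$-point which does so, since $K$ is recovered as $\ker\pi$.
\end{proof}

\subsection{A local calculation on the Hilbert scheme}

Let $\ell=\gamma x+s_2+s_3\in O_S$. We have $X_2+X_3=Y_2+Y_3$. So, up to an additive constant, $\tr(\gamma X_1+X_2+X_3)$ pulls back under $\iota$ to the function
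\[
\ell^{[n]}(\mathcal I)=\tr\big(\ell\mid O_S/\mathcal I\big),\qquad n=N-N_0 .
\]

\begin{lemma}\label{morse}
For general $\gamma$, the function $\ell^{[n]}$ has at least $\Par_{6M}(n)$ non-degenerate critical points on $\Hilb^n(S)$.
\end{lemma}
\begin{proof}
For $\gamma\neq0$, the critical scheme of $\ell$ on $S$ is given by
\[
s_2=s_3=-\Delta'/\gamma,\qquad (\Delta')^2/\Delta=\gamma^2 .
\]
The rational function $(\Delta')^2/\Delta$ has simple poles at the $2M$ points $\xi_j$ and poles of order $4$ at the $M$ points $y_\alpha$. It vanishes at infinity. So it has degree $6M$, and for general $\gamma$ the function $\ell$ has $6M$ non-degenerate critical points.

Near each of them choose analytic coordinates in which $\ell$ is a constant plus $z_1z_2$. Near a subscheme supported at these points, $\Hilb^n(S)$ is a product of open subsets of Hilbert schemes of $\C^2$, and $\ell^{[n]}$ is a constant plus the sum of the functions $\tr(z_1z_2)$ on the factors.

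The Hilbert scheme of $\C^2$ is symplectic \cite[Chapter~1]{Nak}. The function $\tr(z_1z_2)$ is a Hamiltonian for the action $(z_1,z_2)\mapsto(tz_1,t^{-1}z_2)$, as one sees on the dense open set of reduced subschemes. Its critical scheme is therefore the fixed scheme of this action. At a monomial ideal the weights of the action on the tangent space are plus and minus the hook lengths of the corresponding partition \cite[Proposition~5.8]{Nak}. They are non-zero, so every monomial ideal is a non-degenerate critical point. Choosing a partition at each of the $6M$ points gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{open}, the critical scheme of $W_0$ is smooth along the image of $\iota$. Take one of the points given by Lemma~\ref{morse}. By the Morse--Bott lemma there are coordinates $(u,v)$ on $\cM$ near this point in which $W_0$ is a constant plus $\sum u_i^2$. Solve $\partial_uW=0$ for $u$ as a function of $v$ and $\epsilon$. Up to a term independent of $v$, the function $W$ then becomes
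\[
-\epsilon\big(\ell^{[n]}(v)+O(\epsilon)\big).
\]
So for small $\epsilon\neq0$ it has a non-degenerate critical point nearby. In this way we obtain $\Par_{6M}(N-N_0)$ distinct non-degenerate critical points on $\cM$.

The variety of pairs consisting of a parameter in $\C^6$ and a non-degenerate critical point of $W$ on $\cM$ is \'etale over $\C^6$. We have found a fibre with at least $\Par_{6M}(N-N_0)$ points. The same bound therefore holds for the general fibre.
\end{proof}

\begin{remark}
When $M=1$ the variety $\mathcal Y$ is finite, so every $e=(k,1-k)$ is allowed, and $N_0=k(k-1)$. Taking all $k$ together gives
\[
\sum_{k\in\Z}\Par_6\big(N-k(k-1)\big)=12,\ 56,\ 208,\ 684,\ \dots
\]
vacua for $N=1,2,3,4,\dots$. This is the number obtained in \cite{ST}.
\end{remark}

\end{document}
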